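\documentclass[a4paper]{scrartcl}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\MR}{\mathcal{M}_{\mathrm{Ric}\geq 0}}

\title{Exponential growth of the homotopy groups of moduli spaces of non-negatively curved metrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $X=M\times S^1$ be a closed manifold, where $M$ carries a metric of non-negative Ricci curvature. We show that if $b_1(X)\geq 6$, then the ranks of the homotopy groups of the moduli space of such metrics on $X$ grow at least exponentially. This holds in all large odd degrees, and in all large degrees if $b_1(X)\neq 7,9,11$. The bound six is optimal, the circle factor cannot be omitted, and the restriction to odd degrees is necessary for $b_1(X)=7$. The same results hold for non-negative sectional curvature and for Ricci flat metrics.
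\end{abstract}

\section{Introduction}

For a closed manifold $X$, let $\MR(X)$ be the space of Riemannian metrics of non-negative Ricci curvature on $X$, with the smooth topology, divided by the full diffeomorphism group. Since this group does not act freely, the higher homotopy groups of the quotient are hard to access, and several known results concern the observer moduli space instead, compare \cite{BWW}, \cite{He}.

The first classes in the full moduli space were found by Tuschmann and Wiemeler. Their main theorem \cite[Theorem 1.1]{TW} states that $\MR(M\times T^n)$ has non-trivial higher rational homotopy and cohomology if $M$ is simply connected with non-negative Ricci curvature and $n\geq4$, $n\neq 8,9,10$. It rests on a retraction onto the moduli space of flat $n$-tori. After a correction \cite{TWc}, the range in which the latter space is rationally non-trivial is $n\geq 5$; see the account of Farrell and Jiang \cite{FJ}, who prove an analogue for non-positive curvature. For $n\geq5$ the rational homotopy exhibited in \cite{TW} is a single copy of $\Q$, in degree five.

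We show that from $n=6$ on there is exponentially more. Moreover, $M$ need not be simply connected, and what matters is the first Betti number of the product rather than the dimension of the torus.

\begin{theorem}\label{main}
Let $M$ be a closed connected manifold, possibly a point, which admits a metric of non-negative Ricci curvature. Let $X=M\times T^n$ with $n\geq 1$, and put $b=b_1(X)=b_1(M)+n$. Then the following holds for a suitable base point.
\begin{enumerate}
\item If $b\geq 5$, then $\pi_5(\MR(X))\otimes\Q$ and $H^5(\MR(X);\Q)$ are non-trivial.
\item If $b\geq 6$, there are constants $c>1$ and $k_0$, depending only on $b$, such that
\[
\dim_\Q\ \pi_k(\MR(X))\otimes\Q\ \geq\ c^k
\]
for all odd $k\geq k_0$. If moreover $b\neq 7,9,11$, this holds for all $k\geq k_0$.
\end{enumerate}
The same is true for the moduli spaces of metrics of non-negative sectional curvature, of Ricci flat metrics and of flat metrics, whenever $M$ admits such a metric.
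\end{theorem}

For $b=6$ the proof yields an explicit range.

\begin{cor}\label{thirty}
In every dimension $d\geq6$ there is a closed manifold $X$ such that $\MR(X)$ and $\mathcal M_{\sec\geq0}(X)$ have non-trivial rational homotopy groups in every degree $k\geq30$.
\end{cor}

The next result shows that the bounds $5$ and $6$ in Theorem \ref{main} are optimal, that $b=7$ is a true exception, and that $n\geq1$ is needed.

\begin{theorem}\label{sharp}
\begin{enumerate}
\item The space $\MR(T^n)$ is rationally contractible for $n\leq4$. For $n=5,6,7$ it has the rational homotopy type of
\[
S^5,\qquad S^5\vee S^8,\qquad (S^5\times S^9)\vee S^{15},
\]
respectively. For $n=7$ its rational homotopy groups of even degree vanish.
\item For every $b\geq5$ there is a closed flat manifold $X$ with $b_1(X)=b$ for which $\MR(X)$ is aspherical.
\end{enumerate}
\end{theorem}

\begin{remark}
We do not decide what happens in even degrees for $b=9$ and $b=11$. By the retraction of \cite[Theorem 1.1]{FJ}, our estimates for $T^n$ also apply to the moduli space of non-positively curved metrics on $T^n\times N$, where $N$ is closed and negatively curved.
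\end{remark}

Let us describe the proof. We first map a simply connected finite branched cover of the moduli space of flat $b$-tori into $\MR(X)$. This extends the retraction of \cite{TW}, from where we also take the use of Armstrong's theorem.

Groups of block unipotent matrices then provide many homology classes of this cover. We detect them by intersecting with the locus of orthogonally decomposable lattices. This idea goes back to Ash and Borel \cite{AB}. Non-zero cohomology of $GL_n(\Z)$ in the corresponding degrees is known from the work of Ash, Miller and Patzt \cite[Theorem B]{AMP}; see also \cite{Ash} and \cite{BCGP}.

The main new step is that \emph{all homology classes coming from the upper unitriangular group are rationally spherical}. From this we deduce that a wedge of at least two spheres is, rationally, a retract of $\MR(X)$.

Section 2 contains the preliminaries and the construction of the metrics. In Section 3 we show that the unipotent cycles are non-trivial, and in Section 4 that they are spherical. Theorem \ref{main} and Corollary \ref{thirty} are proved in Section 5, and Theorem \ref{sharp} in Section 6.

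\section{Moduli spaces of metrics and Albanese tori}

\subsection{Moduli spaces of flat tori}

From now on homology and cohomology have rational coefficients unless stated otherwise. Let $P_n$ be the space of positive definite quadratic forms on $\R^n$, with the action $Q\cdot\gamma=\gamma^TQ\gamma$. For a subgroup $\Gamma\subset GL_n(\Z)$ of finite index put
\[
Y_\Gamma=P_n/\Gamma,\qquad Y_n=P_n/GL_n(\Z).
\]
The space $Y_n$ is the moduli space of flat metrics on $T^n$ \cite{Wo}. The natural map $B\Gamma\to Y_\Gamma$ is a homology isomorphism, and the Betti numbers are finite \cite{BS}. By transfer, $H_*(Y_\Gamma)\to H_*(Y_n)$ is onto. We use the following known facts.

\begin{itemize}
\item[(F1)] $H^k(Y_n)=0$ for $n\geq2$ and $k\geq\binom n2$ (\cite{BS}, \cite{LS1}).
\item[(F2)] The Poincar\'e polynomial of $Y_n$ is $1$ for $n\leq4$. For $n=5,6,7$ it is
\[
1+t^5,\qquad 1+t^5+t^8,\qquad 1+t^5+t^9+t^{14}+t^{15}
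\]
(\cite{So}, \cite{LS2}, \cite{EGS}; see the table in \cite[Figure 1]{Br}).
\item[(F3)] $H^5(Y_n)\neq0$ for $n\geq5$, and the product $H^5(Y_7)\otimes H^9(Y_7)\to H^{14}(Y_7)$ is non-zero (\cite{Fr}, \cite[Theorem 1.1]{Br}).
\item[(F4)] $H^2(\Gamma)=0$ for every $\Gamma\subset GL_n(\Z)$ of finite index, $n\geq5$. For congruence subgroups of $SL_n(\Z)$ this is a case of the results of \cite{LiS}. The general case follows by transfer from the congruence subgroup property \cite{BMS}.
\end{itemize}

\subsection{Metrics with prescribed Albanese torus}

The following construction is related to the deformation of a non-negatively curved metric into one that is finitely covered by a product, compare \cite{Wi}.

\begin{prop}\label{alb}
Let $(X,g)$ be closed and connected with non-negative Ricci curvature, and let $b=b_1(X)\geq1$. There are a subgroup $\Gamma\subset GL_b(\Z)$ of finite index and continuous maps
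\[
Y_\Gamma\xrightarrow{\ \sigma\ }\MR(X)\xrightarrow{\ \alpha\ }Y_b
\]
whose composition is the natural projection. All metrics in the image of $\sigma$ are locally isometric to $g$. If $(X,g)$ is a Riemannian product $X'\times S^1$ and $b\geq3$, then $\Gamma$ can be chosen such that $Y_\Gamma$ is simply connected.
\end{prop}

\begin{proof}
Identify $L=H_1(X;\Z)/\text{torsion}$ with $\Z^b$. Any metric on $X$ defines a positive definite quadratic form on $H^1(X;\R)$ by
\[
\|\xi\|^2=\min_{\eta\in\xi}\ \frac1{\operatorname{vol}X}\int_X|\eta|^2 .
\]
This form is natural under diffeomorphisms. It depends continuously on the metric, since $C^0$-close metrics change all the integrals by a factor close to one. The dual form lies in $P_b$, and this defines $\alpha$.

By Bochner's theorem the harmonic one-forms of $g$ are parallel. Integrating them gives the Albanese map $a:X\to\R^b/L$. The dual vector fields are commuting Killing fields whose flows cover the translations of $\R^b/L$. Let $h$ be the induced metric on $F=a^{-1}(0)$. The flows show that $g$ is locally isometric to $(F,h)\times\R^b$.

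The closure of the group of these flows in the isometry group is a torus, and $a$ is equivariant for a homomorphism from this torus onto $\R^b/L$. Choose a subtorus $T$ which maps onto $\R^b/L$ with finite kernel $K$. Thus $T=\R^b/L'$ and $K=L/L'$ for a sublattice $L'\subset L$. The action map induces a diffeomorphism $(F\times T)/K\cong X$. Here $K$ acts isometrically on $F$ and by translations on $T$, and $a$ becomes the projection to $T/K$.

Each $Q\in P_b$ is a flat metric on $T$, and $h+Q$ descends to a metric $g_Q$ on $X$ which is locally isometric to $g$. Its harmonic one-forms are the pullbacks of the constant forms on $T/K$. Hence $\alpha[g_Q]=[Q]$. Let $\Gamma_0\subset GL(L)$ be the finite index subgroup of all $\gamma$ which preserve $L'$ and act trivially on $L/L'$. For such $\gamma$ the map $\mathrm{id}_F\times\gamma$ descends to a diffeomorphism of $X$ which pulls $g_Q$ back to $g_{Q\cdot\gamma}$. So $\sigma[Q]=[g_Q]$ is well defined on $Y_\Gamma$ for every $\Gamma\subset\Gamma_0$ of finite index.

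If $X=X'\times S^1$, choose $T$ of the form $T'\times S^1$. Then $\Gamma_0$ contains the reflection $\rho$ of the circle factor. Let $\Gamma$ be generated by the $\Gamma_0$-conjugates of $\rho$. Conjugating with powers of an elementary matrix shows that $\Gamma$ is infinite. For $b\geq3$, an infinite normal subgroup of a lattice in $SL_b(\R)$ has finite index \cite{Ma}. Hence $\Gamma$ has finite index. As $\Gamma$ is generated by elements with fixed points in $P_b$, Armstrong's theorem \cite{Ar} shows that $Y_\Gamma$ is simply connected.
\end{proof}

In particular, $H^*(GL_b(\Z))$ injects into $H^*(\MR(X))$ for every such $X$, with or without a circle factor.

\section{Unipotent cycles in the moduli space of flat tori}

\begin{definition}
A partition $\lambda=(a_1\leq\dots\leq a_r)$ of $n$ with $r\geq2$ is \emph{admissible} if all $a_i\equiv n\pmod 2$ and every part which occurs more than once is congruent to $0$ or $3$ modulo $4$. We put
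\[
q(\lambda)=\sum_{i<j}a_ia_j=\tfrac12\Big(n^2-\sum_i a_i^2\Big).
\]
\end{definition}

Let $N_\lambda\subset GL_n(\R)$ be the group of block upper triangular matrices whose diagonal blocks are identity matrices of sizes $a_1,\dots,a_r$. The closed nilmanifold $N_\lambda/N_\lambda(\Z)$ has dimension $q(\lambda)$ and is a classifying space for $N_\lambda(\Z)$. Let $z_\lambda\in H_{q(\lambda)}(Y_n)$ be the image of its fundamental class. Passing to a subgroup of finite index in $N_\lambda(\Z)$ multiplies $z_\lambda$ by the index.

\begin{lemma}\label{cycle}
For every admissible $\lambda$ there is a class $y_\lambda\in H^{q(\lambda)}(Y_n)$ such that
\begin{enumerate}
\item $\langle y_\lambda,z_\lambda\rangle\neq0$, and
\item $y_\lambda\cup x=0$ for all $x\in H^*(Y_n)$ which vanish on $Y_{a_1}\times\dots\times Y_{a_r}$ under the orthogonal sum map.
\end{enumerate}
\end{lemma}

\begin{proof}
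Let $D\subset P_n$ be the submanifold of block diagonal forms, and let $G\subset GL_n(\Z)$ be the stabiliser of the unordered decomposition $\Z^n=\bigoplus\Z^{a_i}$. The normal space of $D$ consists of the off-diagonal blocks and has dimension $q(\lambda)$.

The group $G$ preserves its orientation. Indeed, a block diagonal element $(\gamma_1,\dots,\gamma_r)$ acts with determinant $\prod\det(\gamma_i)^{n-a_i}=1$. The interchange of two blocks of size $a$ permutes the normal coordinates with sign
\[
(-1)^{a(a-1)/2+a(n-2a)}=(-1)^{a(a+1)/2}=1 .
\]

Thus $\tilde Z=D\times_GGL_n(\Z)\to P_n$ is an equivariant immersion with an invariant coorientation. Its sheets through a form $Q$ correspond to the $Q$-orthogonal decompositions of $\Z^n$ of type $\lambda$. The projections onto the summands are integral matrices which do not increase $Q$. So only finitely many sheets meet a given compact set, and the immersion is proper.

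Divide by the torsion-free normal subgroup $\Delta=\ker(GL_n(\Z)\to GL_n(\Z/3))$. We get a proper cooriented immersion of manifolds $\iota:Z\to Y_\Delta$. Its dual class $\iota_!(1)$ is invariant under $GL_n(\Z)/\Delta$ and hence defines a class $y_\lambda$ on $Y_n$. The map $Z\to Y_n$ factors through $D/G$, whose cohomology injects into that of $\prod Y_{a_i}$. So (2) follows from the projection formula $\iota_!(1)\cup x=\iota_!(\iota^*x)$.

To prove (1), choose integral forms $Q_i\in P_{a_i}$ for which $\Z^{a_i}$ has no non-trivial orthogonal decomposition, for example those of the root lattices $A_{a_i}$. For $t\geq1$ put
\[
f:N_\lambda\to P_n,\qquad f(u)=u^T(tQ_1\oplus t^2Q_2\oplus\dots\oplus t^rQ_r)\,u .
\]
This map is $N_\lambda(\Z)$-equivariant. We claim that for large $t$ it meets $\tilde Z$ only for $u\in N_\lambda(\Z)$, and then in a single sheet.

By equivariance we may let $u$ range over a compact set. Let $R_i$ be the span of the first $i$ coordinate blocks. On the standard basis vectors of $R_i$ the form $f(u)$ is at most $Ct^i$, with $C$ independent of $u$ and $t$. On $\Z^n\setminus R_i$ it is at least $t^{i+1}$. Take $t>C$, and let $p_1,\dots,p_r$ be the projections of an $f(u)$-orthogonal decomposition of $\Z^n$ of type $\lambda$. By these estimates each $p_j$ preserves each $R_i$. Being self-adjoint, it also preserves $W_i=R_i\cap R_{i-1}^\perp$, which is the image of the $i$-th coordinate block under $u^{-1}$.

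On $W_i\cong R_i/R_{i-1}$ the map $p_j$ induces an integral idempotent which is self-adjoint for $Q_i$, hence $0$ or $1$. The $r$ projections are non-zero and have sum $1$. So, after renumbering, $p_i$ is the orthogonal projection onto $W_i$. For a basis vector $e$ in the $i$-th block we have $e-u^{-1}e\in R_{i-1}$, so that $u^{-1}e=p_ie\in\Z^n$. This proves the claim.

At $u=1$ the derivative of $f$ in a direction $\xi$ has off-diagonal blocks $t^iQ_i\xi_{ij}$, $i<j$. So the intersection is transverse. The group $N_\lambda(\Z)$ permutes the intersection points transitively and preserves orientation and coorientation. Therefore the intersection number of $N_\lambda/(N_\lambda\cap\Delta)$ with $Z$ is $\pm[N_\lambda(\Z):N_\lambda\cap\Delta]\neq0$.
\end{proof}

\section{Unipotent cycles and rational homotopy groups}

A homology class is \emph{spherical} if it lies in the image of the rational Hurewicz map. Let $U\subset GL_n(\R)$ be the group of upper unitriangular matrices. In this section we prove the following theorem.

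\begin{theorem}\label{spherical}
Let $\Gamma\subset GL_n(\Z)$ have finite index, and assume that $Y_\Gamma$ is simply connected. Then for $k>0$ every class in the image of $H_k(\Gamma\cap U)\to H_k(Y_\Gamma)$ is spherical.
\end{theorem}

We use Sullivan models over $\Q$, see \cite{Su} and \cite{FHT}. Let $(\Lambda V,d)$ be the minimal model of $Y_\Gamma$, so that $V=V^{\geq2}$. The dual of the Hurewicz map is the projection $H^k(\Lambda V)\to V^k$. Thus a class is spherical if and only if it annihilates all decomposable cocycles.

Let $A$ be a commutative differential graded algebra, and let $\psi:\Lambda V\to A$ be a morphism which vanishes on $V^{<k}$. For $v\in V^k$ the element $dv$ is a decomposable cocycle of $\Lambda V^{<k}$. Hence $\psi(v)$ is closed, and we obtain a linear map $o(\psi):V^k\to H^k(A)$.

\begin{lemma}\label{obstruction}
Homotopic morphisms which vanish on $V^{<k}$ have the same invariant $o$. If $o(\psi)=0$, then $\psi$ is homotopic to a morphism which vanishes on $V^{\leq k}$.
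\end{lemma}

\begin{proof}
Let $\Psi:\Lambda V\to A\otimes\Lambda(t,dt)$ be a homotopy between two such morphisms $\psi_0$ and $\psi_1$. Let $J\subset\Lambda(t,dt)$ be the common kernel of the evaluations at $0$ and $1$. Then $\Psi$ maps $\Lambda V^{<k}$ into $\Q\oplus(A\otimes J)$. The inclusion
\[
\Q\oplus(A\otimes\Q\,dt)\subset\Q\oplus(A\otimes J)
\]
is a quasi-isomorphism, so this map lifts up to homotopy to the smaller algebra. There all products of elements of positive degree vanish. Hence for $v\in V^k$ we have $\Psi(dv)=d\eta$ with $\eta\in A\otimes J$. Now $\Psi(v)-\eta$ is a cocycle with end values $\psi_0(v)$ and $\psi_1(v)$, and so these are cohomologous.

If $o(\psi)=0$, write $\psi(v)=d\,h(v)$ with $h$ linear on $V^k$. Define a homotopy on $\Lambda V^{\leq k}$ by sending $V^{<k}$ to zero and $v\in V^k$ to $d((1-t)h(v))$. By the homotopy extension property it extends to a homotopy on $\Lambda V$ starting at $\psi$.
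\end{proof}

The minimal model of a nilmanifold is the Chevalley--Eilenberg algebra of its rational Lie algebra, naturally with respect to homomorphisms (\cite{No}, \cite{Su}). For $\Gamma\cap U$ this is
\[
C_n=\Lambda(e_{ij}:1\leq i<j\leq n),\qquad \deg e_{ij}=1,\qquad de_{ij}=-\sum_{i<l<j}e_{il}e_{lj}.
\]
Give $e_{ij}$ the weight $\varepsilon_i-\varepsilon_j\in\Z^n$. The differential preserves weights. For a permutation $w$ let $e_w$ be the product of the $e_{ij}$ with $i<j$ and $w(i)>w(j)$. It has weight $(w(i)-i)_i$, and we call such weights \emph{special}. By Kostant's theorem \cite[\S5]{Ko}, each $e_w$ spans its weight space in $C_n$, and the $e_w$ form a basis of $H^*(C_n)$.

For $1\leq j<n$ put
\[
\omega_j=\prod_{i\leq j<l}e_{il}.
\]
These monomials are of the form $\pm e_w$, so they are closed. Let $I_n$ be the differential ideal which they generate, and let $A_n=C_n/I_n$. Since every $\omega_j$ contains $e_{1n}$, we have $I_n^2=0$.

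\begin{lemma}\label{kostant}
The monomials $e_w\notin I_n$ form a basis of $H^*(A_n)$.
\end{lemma}

\begin{proof}
It suffices to show that $A_n$ is acyclic in all non-special weights. We use induction on $n$, the case $n=1$ being trivial. Filter $I_n$ by the ideals $J_j=(\omega_1,\dots,\omega_j)$. Up to a shift, multiplication by $\omega_j$ is an isomorphism of complexes
\[
A_j\otimes C_{n-j}\longrightarrow J_j/J_{j-1},
\]
where the two factors use the indices $\leq j$ and $>j$, respectively. By induction the cohomology of $J_j/J_{j-1}$ is spanned by monomials $\omega_je_ue_v$. Such a monomial is $\pm e_w$, where $w(i)=u(i)+n-j$ for $i\leq j$ and $w(j+i)=v(i)$. Hence $I_n$ is acyclic in non-special weights. So is $C_n$, and therefore so is $A_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{spherical}]
Let $\varphi:\Lambda V\to C_n$ model the map $B(\Gamma\cap U)\to Y_\Gamma$, and let $\psi:\Lambda V\to A_n$ be its composition with the projection. We will show that $\psi$ is homotopic to the morphism which vanishes on $V$.

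We first record a symmetry of $\psi$. For $1\leq s<n$ let $U_s\subset U$ be the subgroup where the entry $(s,s+1)$ vanishes. The model of $\Gamma\cap U_s$ is $C_n/(e_{s,s+1})$. The copy of $SL_2$ in the rows and columns $s,s+1$ normalises $U_s$ and acts algebraically on this model. There $\omega_s$ is zero. Each $\omega_j$ with $j\neq s$ is invariant, since it spans the top exterior power of the subrepresentation spanned by the $e_{il}$ with $i\leq j<l$. So $SL_2$ acts on
\[
A^{(s)}=A_n/(e_{s,s+1}).
\]
Let $\psi_s:\Lambda V\to A^{(s)}$ be induced by $\psi$. For $\gamma\in\Gamma\cap SL_2(\Z)$, conjugation by $\gamma$ preserves $\Gamma\cap U_s$ and is inner in $\Gamma$. It therefore does not change the homotopy class of $B(\Gamma\cap U_s)\to Y_\Gamma$, and so
\begin{equation}\label{inv}
\gamma^*\circ\psi_s\simeq\psi_s .
\end{equation}
This property persists when $\psi$ is changed by a homotopy.

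Now suppose inductively that $\psi$ vanishes on $V^{<k}$, where $k\geq2$, and let $v\in V^k$. By Lemma \ref{kostant} we can write
\[
o(\psi)(v)=\sum c_w[e_w],
\]
where the sum is over the $e_w\notin I_n$ of degree $k$. By (\ref{inv}) and Lemma \ref{obstruction}, the image of this class in $H^k(A^{(s)})$ is fixed by $\Gamma\cap SL_2(\Z)$. This group is Zariski dense in $SL_2$, so the image is fixed by the diagonal torus of $SL_2$.

Fix a permutation $w$ occurring in the sum. We claim that there is an $s$ with $w(s+1)>w(s)+1$. Otherwise the maximal increasing runs of the sequence $w(1),\dots,w(n)$ consist of consecutive integers. These intervals are disjoint, so each run lies entirely below the preceding one. Since $w$ is not the identity, the first run has length $j<n$, and it consists of the $j$ largest values. Then $\omega_j$ divides $e_w$, a contradiction.

For this $s$, the monomial $e_w$ does not contain $e_{s,s+1}$. So it is non-zero in $A^{(s)}$. As it spans its weight space, it is non-zero in $H^k(A^{(s)})$. The diagonal torus of $SL_2$ acts on it with weight $\pm(w(s+1)-w(s)-1)\neq0$. The other terms of the sum have different $\Z^n$-weights, and hence $c_w=0$.

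Thus $o(\psi)=0$, and by Lemma \ref{obstruction} we may assume that $\psi$ vanishes on $V^{\leq k}$. Since $A_n$ is finite-dimensional, after finitely many steps $\psi$ vanishes on $V$.

Homotopies lift along the surjection $C_n\to A_n$. So $\varphi$ is homotopic to a morphism which maps $V$ into $I_n$. Because $I_n^2=0$, this morphism annihilates all decomposable elements, and the theorem follows.
\end{proof}

\section{Rational homotopy groups of moduli spaces of products with tori}

\begin{prop}\label{wedge}
For every $b\geq6$ there are distinct integers $q_1,\dots,q_m\geq5$, with $m\geq2$ and
\[
\gcd(q_1-1,\dots,q_m-1)=\begin{cases}2&\text{if } b=7,9,11,\\ 1&\text{otherwise,}\end{cases}
\]
such that the following holds for $W=S^{q_1}\vee\dots\vee S^{q_m}$ and its rationalisation $W_\Q$. If $\Gamma\subset GL_b(\Z)$ has finite index and $Y_\Gamma$ is simply connected, then there are maps $W\to Y_\Gamma$ and $Y_b\to W_\Q$ for which the composition
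\[
W\to Y_\Gamma\to Y_b\to W_\Q
\]
is a rational homotopy equivalence.
\end{prop}

\begin{proof}
\emph{The degrees.} For $b\leq11$ we use the following admissible partitions $\lambda$ and their degrees $q(\lambda)$. For $b=6,7$ we add the degree $5$.
\[
\begin{array}{c|l|l}
b&\text{partitions}&q_i\\\hline
6&(2,4)&8,\ 5\\
7&(1,3,3)&15,\ 5\\
8&(4,4),\ (2,6)&16,\ 12\\
9&(3,3,3),\ (1,3,5)&27,\ 23\\
10&(2,4,4),\ (4,6)&32,\ 24\\
11&(3,3,5),\ (1,3,7)&39,\ 31
\end{array}
\]
For $b\geq12$ we complete the following lists to admissible partitions of $b$, by adding parts $4$ if $b$ is even and parts $3$ if $b$ is odd.
\[
\begin{array}{l|l|l}
b&\text{lists}&q_1-q_i\ \ (i\geq2)\\\hline
0\bmod4&(4,4),\ (2,6)&4\\
2\bmod4&(2,4),\ (6)&8\\
1\bmod6&(1),\ (7),\ (1,5,7)&15,\ 19\\
3\bmod6&(3,3),\ (1,5),\ (5,7)&4,\ 19\\
5\bmod6&(5),\ (1,7),\ (7,7)&8,\ 23
\end{array}
\]
For even $b$ the numbers $q_i-1$ in the second table are odd and differ by a power of two. For odd $b$ the two differences are coprime. So the greatest common divisors are as claimed.

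\emph{The map from $W$.} For each of these partitions, Theorem \ref{spherical} shows that the fundamental class of $\Gamma\cap N_\lambda$ is spherical in $Y_\Gamma$. By Lemma \ref{cycle} we get a map $S^{q_i}\to Y_\Gamma$ on which $y_i=y_\lambda$ is non-zero.

For $q_i=5$ take any $0\neq y_i\in H^5(Y_b)$, which exists by (F3). By (F4) the minimal model of $Y_\Gamma$ has no generators below degree three. So it has no decomposable elements of degree five, and all of $H_5(Y_\Gamma)$ is spherical. Since $H_5(Y_\Gamma)\to H_5(Y_b)$ is onto, there is again a sphere in $Y_\Gamma$ on which $y_i$ is non-zero. Together these spheres define $W\to Y_\Gamma$.

\emph{The map to $W_\Q$.} We lift $(y_i):Y_b\to\prod K(\Q,q_i)$ along the natural map $W_\Q\to\prod K(\Q,q_i)$. The homotopy groups of the fibre are spanned by the iterated Whitehead products in $W_\Q$. Products of degree $k$ give obstructions in $H^{k+1}(Y_b)$.

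For $b\geq9$ all obstructions lie in degrees at least $2\min q_i$, and $2\min q_i\geq\binom b2$. For $b\leq11$ this is read off from the table. For $b\geq12$ all parts are at most $(b+1)/2$, so that $2q(\lambda)\geq b^2-b(b+1)/2=\binom b2$. Hence the obstructions vanish by (F1).

For $b=6,7$ the Whitehead square of $S^5$ is rationally zero. So the obstructions lie in degrees at least $13$ and $20$, respectively, and vanish by (F2).

For $b=8$ the first obstruction is the square of $y_{(2,6)}\in H^{12}(Y_8)$. It vanishes by Lemma \ref{cycle}(2), because $H^{12}(Y_2\times Y_6)=0$ by (F2). All further obstructions lie in degrees at least $28=\binom82$ and vanish by (F1).

Since the $q_i$ are distinct, the resulting map $W\to W_\Q$ is an isomorphism on rational homology. So it is a rational homotopy equivalence.
\end{proof}

The rational homotopy groups of $W$, shifted down by one, form the free graded Lie algebra on generators of degrees $d_i=q_i-1$, see \cite[\S24]{FHT}. We recall the standard estimate for its growth.

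\begin{lemma}\label{growth}
Let $l_k=\dim\pi_{k+1}(W)\otimes\Q$ and $\delta=\gcd(d_1,\dots,d_m)$. Let $\beta>1$ satisfy $\sum\beta^{-d_i}=1$. Then $kl_k/\beta^k\to\delta$ as $k\to\infty$ through the multiples of $\delta$.
\end{lemma}

\begin{proof}
Write $1-\sum t^{d_i}=\prod_j(1-\beta_jt)$. The $\beta_j$ of largest modulus are the numbers $\zeta\beta$ with $\zeta^\delta=1$, and each occurs once. The enveloping algebra of the free Lie algebra is a tensor algebra. So $l_k\leq\beta^k$, and the Poincar\'e--Birkhoff--Witt theorem gives
\[
\prod_{k\text{ odd}}(1+t^k)^{l_k}\prod_{k\text{ even}}(1-t^k)^{-l_k}=\prod_j(1-\beta_jt)^{-1}.
\]
Taking logarithms, we find $kl_k+\sum_{e\mid k,\,e<k}\pm e\,l_e=\sum_j\beta_j^k$. The proper divisors contribute at most $k^2\beta^{k/2}$ in absolute value, and the claim follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Proposition \ref{alb} to a product metric on $X=(M\times T^{n-1})\times S^1$. We obtain a factorisation $Y_\Gamma\to\MR(X)\to Y_b$ of the projection, with $Y_\Gamma$ simply connected. Choose the base point in the image of $Y_\Gamma$.

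For $b\geq5$, the argument with (F3) and (F4) in the proof of Proposition \ref{wedge} gives a map $S^5\to Y_\Gamma$ on which a class of $H^5(Y_b)$ is non-zero. This proves (1).

For $b\geq6$, Proposition \ref{wedge} gives a rational homotopy equivalence $W\to W_\Q$ which factors through $\MR(X)$. So $\pi_k(W)\otimes\Q$ injects into $\pi_k(\MR(X))\otimes\Q$ for all $k\geq2$. Since $W$ depends only on $b$, Lemma \ref{growth} proves (2), with any $1<c<\beta$.

All metrics in the image of $\sigma$ are locally isometric to the product metric we started with. Hence the same proof applies to the other curvature conditions.
\end{proof}

\begin{proof}[Proof of Corollary \ref{thirty}]
Take $T^6$ for $d=6$, the product of a Klein bottle with $T^5$ for $d=7$, and $S^{d-6}\times T^6$ for $d\geq8$. In each case $b=6$ and $W=S^5\vee S^8$. The free Lie algebra has generators $x,y$ of degrees $4$ and $7$. For $i,j\geq1$ the element $(\operatorname{ad}y)^{j-1}(\operatorname{ad}x)^iy$ is non-zero, since it contains the word $y^jx^i$ with coefficient $\pm1$. Every integer $k-1\geq29$ has the form $4i+7j$ with $i,j\geq1$.
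\end{proof}

\section{Moduli spaces of some flat manifolds}

By the splitting theorem \cite{CG}, every metric of non-negative Ricci curvature on a closed aspherical manifold is flat. So Theorem \ref{sharp} is a statement about flat metrics.

\begin{proof}[Proof of Theorem \ref{sharp}(1)]
We have $\MR(T^n)=Y_n$, and this space is simply connected \cite[Proposition 5.5]{TW}. For $n\leq5$ the claim follows from (F2). For $n=6$ the map $S^5\vee S^8\to Y_6$ of Proposition \ref{wedge} is injective on homology, hence bijective by (F2).

For $n=7$, generators of degrees $5$, $9$ and $15$ define a map $Y_7\to(S^5\times S^9\times S^{15})_\Q$. The product is obtained from $E=(S^5\times S^9)\vee S^{15}$ by attaching cells of dimension at least $20$. So the map lifts to $E_\Q$ by (F2). The lift is a cohomology isomorphism by (F2) and (F3).

The rational homotopy Lie algebra of a wedge is the free product of those of the summands \cite[\S24]{FHT}. For $E$ it is therefore generated in degrees $4$, $8$ and $14$, and is concentrated in even degrees. Thus $\pi_k(Y_7)\otimes\Q=0$ for even $k$.
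\end{proof}

\begin{proof}[Proof of Theorem \ref{sharp}(2)]
Let $\mathbb P$ be the projective space of linear forms on $\mathbb F_3^b$. It has $N=(3^b-1)/2$ points. A non-trivial element of $PGL_b(\mathbb F_3)$ fixes at most $(N-1)/3+1$ of them, since its fixed points come from at most two proper eigenspaces. So it has at most $N-(N-1)/3$ cycles, and it preserves at most the fraction $2^{-(N-1)/3}$ of all subsets. For $b\geq5$ we have $3^{b^2}<2^{(N-1)/3}$. Hence some subset $S\subset\mathbb P$ has trivial stabiliser.

Represent each point of $S$ by a homomorphism $\chi:\Z^b\to\mathbb F_3$, let $\zeta=e^{2\pi i/3}$, and put
\[
X=\big((\mathbb C/\Z[\zeta])^S\times\R^b\big)/\Z^b .
\]
Here $v\in\Z^b$ acts by translation on $\R^b$ and by $\zeta^{\chi(v)}$ on the factor with index $\chi$. This is a closed flat manifold with $\pi_1(X)=\Z[\zeta]^S\rtimes\Z^b$ and $b_1(X)=b$.

By \cite{Wo}, its moduli space of flat metrics is the space of holonomy invariant inner products on $\mathbb C^S\oplus\R^b$, divided by the action of $\operatorname{Aut}(\pi_1(X))$ on the translation lattice. The summands $\mathbb C$ are non-trivial, irreducible and pairwise non-isomorphic real representations of the holonomy group. So the invariant inner products form the space $\R_{>0}^S\times P_b$.

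An automorphism of $\pi_1(X)$ acts on $\R^b$ through the element $\gamma\in GL_b(\Z)$ which it induces on $H_1(X;\Z)/\text{torsion}$. It permutes the summands $\mathbb C$ according to the action of $\gamma$ on $\mathbb P$. Thus $\gamma$ preserves $S$, and so $\gamma\equiv\pm1\pmod3$. Each summand $\mathbb C$ is then mapped to itself by a similarity which preserves $\Z[\zeta]$, that is, by an isometry. Conversely, every $\gamma$ in $\Delta=\ker(GL_b(\Z)\to GL_b(\Z/3))$ is induced by the diffeomorphism $\mathrm{id}\times\gamma$. Since $-1$ acts trivially on $P_b$, we obtain
\[
\MR(X)\cong\R_{>0}^S\times P_b/\Delta .
\]
The group $\Delta$ is torsion-free and so acts freely on the contractible space $P_b$. Hence this space is aspherical.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ar} M. A. Armstrong, The fundamental group of the orbit space of a discontinuous group, Proc. Cambridge Philos. Soc. 64 (1968).
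\bibitem{Ash} A. Ash, On the cohomology of $SL_n(\Z)$, arXiv:2402.08840.
\bibitem{AB} A. Ash, A. Borel, Generalized modular symbols, in: Lecture Notes in Math. 1447, Springer, 1990.
\bibitem{AMP} A. Ash, J. Miller, P. Patzt, Hopf algebras, Steinberg modules, and the unstable cohomology of $SL_n(\Z)$ and $GL_n(\Z)$, arXiv:2404.13776.
\bibitem{BMS} H. Bass, J. Milnor, J.-P. Serre, Solution of the congruence subgroup problem for $SL_n$ ($n\geq3$) and $Sp_{2n}$ ($n\geq2$), Publ. Math. IH\'ES 33 (1967).
\bibitem{BS} A. Borel, J.-P. Serre, Corners and arithmetic groups, Comment. Math. Helv. 48 (1973).
\bibitem{BWW} B. Botvinnik, M. Walsh, D. Wraith, Homotopy groups of the observer moduli space of Ricci positive metrics, arXiv:1712.05937.
\bibitem{Br} F. Brown, Bordifications of the moduli spaces of tropical curves and abelian varieties, and unstable cohomology of $GL_g(\Z)$ and $SL_g(\Z)$, arXiv:2309.12753.
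\bibitem{BCGP} F. Brown, M. Chan, S. Galatius, S. Payne, Hopf algebras in the cohomology of $\mathcal A_g$, $GL_n(\Z)$, and $SL_n(\Z)$, preprint, 2024.
\bibitem{CG} J. Cheeger, D. Gromoll, The splitting theorem for manifolds of nonnegative Ricci curvature, J. Differential Geom. 6 (1971).
\bibitem{EGS} P. Elbaz-Vincent, H. Gangl, C. Soul\'e, Perfect forms, K-theory and the cohomology of modular groups, Adv. Math. 245 (2013).
\bibitem{FJ} F. T. Farrell, Y. Jiang, On the moduli space of nonpositively curved metrics on a product with a torus, arXiv:2611.29892.
\bibitem{FHT} Y. F\'elix, S. Halperin, J.-C. Thomas, Rational Homotopy Theory, Springer, 2001.
\bibitem{Fr} J. Franke, A topological model for some summand of the Eisenstein cohomology of congruence subgroups, in: Progr. Math. 258, Birkh\"auser, 2008.
\bibitem{He} T. Hertl, Moduli spaces of positive curvature metrics in dimension four and beyond, arXiv:2310.14115.
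\bibitem{Ko} B. Kostant, Lie algebra cohomology and the generalized Borel--Weil theorem, Ann. of Math. 74 (1961).
\bibitem{LS1} R. Lee, R. H. Szczarba, On the homology and cohomology of congruence subgroups, Invent. Math. 33 (1976).
\bibitem{LS2} R. Lee, R. H. Szczarba, On the torsion in $K_4(\Z)$ and $K_5(\Z)$, Duke Math. J. 45 (1978).
\bibitem{LiS} J.-S. Li, B. Sun, Low degree cohomologies of congruence groups, Sci. China Math. 62 (2019), arXiv:1901.00719.
\bibitem{Ma} G. A. Margulis, Discrete Subgroups of Semisimple Lie Groups, Springer, 1991.
\bibitem{No} K. Nomizu, On the cohomology of compact homogeneous spaces of nilpotent Lie groups, Ann. of Math. 59 (1954).
\bibitem{So} C. Soul\'e, The cohomology of $SL_3(\Z)$, Topology 17 (1978).
\bibitem{Su} D. Sullivan, Infinitesimal computations in topology, Publ. Math. IH\'ES 47 (1977).
\bibitem{TW} W. Tuschmann, M. Wiemeler, On the topology of moduli spaces of non-negatively curved Riemannian metrics, Math. Ann. 384 (2022), arXiv:1712.07052.
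\bibitem{TWc} W. Tuschmann, M. Wiemeler, correction to \cite{TW}, 2026, Proposition 1, as quoted in \cite{FJ}.
\bibitem{Wi} B. Wilking, On fundamental groups of manifolds of nonnegative curvature, Differential Geom. Appl. 13 (2000).
\bibitem{Wo} J. A. Wolf, Local and global equivalence for flat manifolds with parallel geometric structures, Geom. Dedicata 2 (1973).
\end{thebibliography}

\end{document}
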